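\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vt}{v^{\mathrm{tan}}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Isoperimetric inequality in space forms]{The isoperimetric inequality for submanifolds of spheres and hyperbolic spaces, up to an absolute factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that minimal submanifolds of the sphere, and minimal submanifolds of hyperbolic space of dimension at least $4$, satisfy the isoperimetric inequality of the model space up to a factor in the volume. This factor depends neither on the dimension nor on the codimension. In particular, the linear isoperimetric inequality in hyperbolic space holds with a remainder of the optimal order.
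\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove the two theorems below. Throughout, $\Sigma$ is a compact immersed submanifold of dimension $n \geq 2$ and arbitrary codimension. Its boundary may be empty. We write $H$ for its mean curvature vector and put
\[P(\Sigma) = |\partial \Sigma| + \int_\Sigma |H|.\]

\begin{theorem}
\label{sphere}
Suppose that $\Sigma$ lies in the unit sphere $S^N$ and that $P(\Sigma) \leq h \, |\Sigma|$ for some $h>0$. Then
\[|\Sigma| \geq \frac{1}{22 \, \sqrt{h^2+\Lambda}} \, \Big ( \frac{2\pi e}{\Lambda} \Big )^{\frac{n-1}{2}}, \qquad \text{where } \Lambda = \frac{h^2+n^2}{n}.\]
\end{theorem}

\begin{theorem}
\label{hyperbolic}
Suppose that $\Sigma$ lies in hyperbolic space $\mathbb{H}^N$ and that $P(\Sigma) \leq h \, |\Sigma|$ for some $h>n-1$. Then
\[|\Sigma| \geq \frac{c}{h} \, \Big ( \frac{2\pi e}{\Lambda} \Big )^{\frac{n-1}{2}}, \qquad \text{where } \Lambda = \frac{h^2-(n-1)^2}{n-1}\]
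and $c>0$ is an absolute constant.
\end{theorem}

Brendle and Eichmair \cite{BE} use optimal transport to construct a bounded vector field with large divergence. We construct instead one vector field for each length scale, by means of a Gaussian kernel. The volume of $\Sigma$ controls these fields only in an integral sense. We make up for this by passing to a Cheeger set, on which boundary terms can be estimated by interior terms. In hyperbolic space the number of relevant scales is unbounded, and the main difficulty is to keep the errors from accumulating.

On geodesic balls the two sides of these estimates are comparable, provided that $n \geq 4$ in the hyperbolic case. This leads to the following comparison result.

\begin{corollary}
\label{comparison}
There is an absolute constant $\theta \in (0,1)$ with the following property. Suppose that $\Sigma$ lies in $S^N$, or that $\Sigma$ lies in $\mathbb{H}^N$ and $n \geq 4$. Let $B$ be a geodesic ball in $S^n$ or in $\mathbb{H}^n$, respectively, such that $|\Sigma| = \theta \, |B|$. Then
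\begin{equation}
\label{profile}
|\partial \Sigma| + \int_\Sigma |H| \geq \theta \, |\partial B|.
\end{equation}
In the hyperbolic case, it follows that $P(\Sigma) \geq \theta^{\frac{1}{n}} \, |\partial B'|$, where $B' \subset \mathbb{H}^n$ is a geodesic ball with $|B'| = |\Sigma|$.
\end{corollary}

The sharp isoperimetric inequality would be (\ref{profile}) with $\theta=1$. We do not prove this, and we have not tried to optimize $\theta$.

Isoperimetric inequalities for submanifolds go back to Allard \cite{Allard}, Michael and Simon \cite{MS}, and Hoffman and Spruck \cite{HS}. In Euclidean space, the sharp constant was obtained by Brendle \cite{Brendle1} in codimension at most $2$ (see also \cite{BE}), by Han and Xu \cite{HX} in codimension at most $4$, and by Li, Wu, and Zhou \cite{LWZ} for surfaces. Impera, Rimoldi, and Veronelli \cite{IRV} proved that the Euclidean inequality holds in $\mathbb{H}^N$ in codimension at most $4$. Sharp inequalities of $L^2$ type in every codimension are due to Brendle \cite{Brendle2} and to Case and Mengesha \cite{CM}.

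The Euclidean inequality does not imply Corollary \ref{comparison}, even with the sharp constant. For a geodesic ball of fixed radius $R<\frac{\pi}{2}$, the lower bound for the volume which it gives in terms of $h$ is too small by a factor exponential in $n$.

Choe and Gulliver proved the sharp hyperbolic inequality for minimal surfaces with radially connected boundary \cite{CG1}. In all dimensions, one has the linear inequality $|\partial \Sigma| \geq (n-1) \, |\Sigma|$ for minimal submanifolds of $\mathbb{H}^N$; see Yau \cite{Yau} and Choe and Gulliver \cite{CG2}. Theorem \ref{hyperbolic} improves it to
\[P(\Sigma)^2 \geq \bigg [ (n-1)^2 + 2\pi e \, (n-1) \, \Big ( \frac{c}{P(\Sigma)} \Big )^{\frac{2}{n-1}} \bigg ] \, |\Sigma|^2.\]
For $n \geq 4$, large geodesic balls show that the exponent $\frac{2}{n-1}$ is optimal; see (\ref{hyperbolic.ball}).

Our tools have known origins. Proposition \ref{fields} combines the Cram\'er-Rao inequality with the formula of Guo, Shamai, and Verd\'u \cite{GSV} for the information in a Gaussian channel. The same Gaussian weights appear in Eldan's stochastic localization \cite{Eldan}, and the link between Cram\'er-Rao bounds and logarithmic Sobolev inequalities is discussed in \cite{ALPC}. The idea of passing to a subset with a good trace inequality was used by Figalli, Maggi, and Pratelli \cite{FMP}.

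\section{Proof of Theorem \ref{sphere}}

We begin with two results which are needed for both theorems.

Suppose first that $\Sigma$ is immersed in a Euclidean space $\mathbb{R}^d$. We do not distinguish between a point of $\Sigma$ and its image. Let $I: T_x \Sigma \to \mathbb{R}^d$ be the inclusion. Linear maps $L: T_x \Sigma \to \mathbb{R}^d$ carry the Hilbert-Schmidt inner product, and we write $\tr L = \langle L,I \rangle$. For $u \in \mathbb{R}^d$ and $z \in T_x \Sigma$, the map $z' \mapsto \langle z,z' \rangle \, u$ is denoted by $u \otimes z$. If $u$ and $z$ are unit vectors, then
\begin{equation}
\label{rank.one}
\tr(I-u \otimes z) = n - \langle u,z \rangle, \qquad |I-u \otimes z|^2 = n+1-2 \, \langle u,z \rangle.
\end{equation}

\begin{proposition}
\label{fields}
Let $\Sigma$ be immersed in $\mathbb{R}^d$, and let $\rho$ be a positive continuous function on $\Sigma$ with $\int_\Sigma \rho = 1$. There exist smooth maps $X_t: \Sigma \to \mathbb{R}^d$, $t \geq 0$, such that $X_t$ and $DX_t$ are continuous on $\Sigma \times [0,\infty)$ and the following holds. If
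\[L_t = DX_t - I, \qquad E_t = |X_t|^2 + t^{-1} \, |L_t|^2,\]
then
\[\limsup_{T \to \infty} \bigg ( \int_0^T \! \int_\Sigma E_t \, d\mu \, dt - n \log T \bigg ) \leq -2 \int_\Sigma \log \rho \, d\mu - n \log(2\pi e)\]
for every probability measure $\mu$ on $\Sigma$ with $\mu(\partial \Sigma)=0$.
\end{proposition}

\textbf{Proof.}
For $t \geq 0$ and $p \in \mathbb{R}^d$, let
\[\psi_t(p) = \log \int_\Sigma e^{\langle p,x' \rangle - \frac{t}{2} |x'|^2} \, \rho(x') \, dx', \qquad a_t = \nabla \psi_t.\]
Since $\Sigma$ is compact, $a_t$ and each of its derivatives are bounded uniformly in $t$ and $p$. Moreover, $\psi_0(0)=0$ and
\begin{equation}
\label{pde}
\partial_t \psi_t + \tfrac{1}{2} \, \Delta \psi_t = -\tfrac{1}{2} \, |a_t|^2.
\end{equation}
Let $\gamma$ be the standard Gaussian measure on $\mathbb{R}^d$, and define
\[X_t(x) = \int \big ( x - a_t(tx+\sqrt{t} \, \xi) \big ) \, d\gamma(\xi).\]
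These maps have the stated regularity. If $z \in T_x \Sigma$, integration by parts in $\xi$ gives
\[L_t \, z = \sqrt{t} \int \big ( x - a_t(tx+\sqrt{t} \, \xi) \big ) \, \langle z,\xi \rangle \, d\gamma(\xi).\]
For an orthonormal basis $z_1,\hdots,z_n$ of $T_x \Sigma$, the functions $1,\langle z_1,\xi \rangle,\hdots,\langle z_n,\xi \rangle$ are orthonormal in $L^2(\gamma)$. By Bessel's inequality,
\begin{equation}
\label{bessel}
E_t(x) \leq \int |x - a_t(tx+\sqrt{t} \, \xi)|^2 \, d\gamma(\xi).
\end{equation}
Another integration by parts, together with (\ref{pde}), shows that the right hand side of (\ref{bessel}) equals
\[\frac{d}{dt} \bigg ( t \, |x|^2 - 2 \int \psi_t(tx+\sqrt{t} \, \xi) \, d\gamma(\xi) \bigg ).\]
We integrate in $t$ and complete the square. The result is
\begin{equation}
\label{integrated}
\int_0^T E_t(x) \, dt - n \log T \leq -2 \int \log J_T(x,\xi) \, d\gamma(\xi),
\end{equation}
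where
\[J_T(x,\xi) = T^{\frac{n}{2}} \int_\Sigma e^{\sqrt{T} \langle \xi,x'-x \rangle - \frac{T}{2} |x'-x|^2} \, \rho(x') \, dx'.\]

By restricting the last integral to the intrinsic ball of radius $T^{-\frac{1}{2}}$ around $x$, we see that $\log J_T(x,\xi) + |\xi|$ is bounded from below, uniformly in $x$, $\xi$, and $T \geq 1$. If $x$ is an interior point, we substitute $x' = \exp_x(T^{-\frac{1}{2}} z)$ and obtain
\[\liminf_{T \to \infty} J_T(x,\xi) \geq \rho(x) \int_{T_x \Sigma} e^{\langle \xi,z \rangle - \frac{1}{2} |z|^2} \, dz = \rho(x) \, (2\pi)^{\frac{n}{2}} \, e^{\frac{1}{2} |\xi^{\mathrm{tan}}|^2}.\]
Here $\xi^{\mathrm{tan}}$ is the projection of $\xi$ to $T_x \Sigma$, so that $\int |\xi^{\mathrm{tan}}|^2 \, d\gamma = n$. It remains to integrate (\ref{integrated}) with respect to $\mu$ and to apply Fatou's lemma for the measure $\mu \otimes \gamma$. Proposition \ref{fields} is proved. \\

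In the next lemma, $\Sigma$ is immersed in a Riemannian manifold $M$, and $\dv_\Sigma W$ is the trace over $T\Sigma$ of the covariant derivative of $W$.

\begin{lemma}
\label{cheeger}
Suppose that $P(\Sigma) \leq h \, |\Sigma|$. Then there is a probability measure $\mu$ on $\Sigma$, absolutely continuous with respect to volume, such that
\[\int_\Sigma \big ( \dv_\Sigma W - hf - |\nabla^\Sigma f| \big ) \, d\mu \leq 0\]
whenever $W$ is a $C^1$ section of $TM$ along $\Sigma$ and $f$ is a Lipschitz function on $\Sigma$ with $f \geq |W|$.
\end{lemma}

\textbf{Proof.}
We use standard facts about sets of finite perimeter; see \cite{Maggi}. Regard $\Sigma$ as a domain in a closed Riemannian $n$-manifold. For a Borel set $G \subset \Sigma$, let $P(G)$ be the sum of $\int_G |H|$ and the perimeter of $G$ in that manifold. Let $h_0 \leq h$ be the infimum of $P(G)/|G|$ over all such sets of positive volume. The isoperimetric inequality for small volumes in a closed manifold keeps the volumes in a minimizing sequence away from $0$. By compactness and lower semicontinuity, the infimum is attained by a set $\Omega$.

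Let $b$ be the sum of the perimeter measure of $\Omega$ and the measure with density $|H| \, 1_\Omega$. Its total mass is $h_0 \, |\Omega|$. The divergence theorem gives
\begin{equation}
\label{divergence}
\int_\Omega \dv_\Sigma W \leq \int |W| \, db \leq \int f \, db.
\end{equation}
Put $\varphi = \max f - f$. Every superlevel set $G$ of $\varphi \, 1_\Omega$ at a positive level satisfies $h_0 \, |G| \leq P(G)$. The coarea formula and the product rule therefore yield
\[h_0 \int_\Omega \varphi \leq \int \varphi \, db + \int_\Omega |\nabla^\Sigma \varphi|.\]
The contributions of the constant $\max f$ cancel. Consequently,
\[\int f \, db \leq \int_\Omega (h_0 \, f + |\nabla^\Sigma f|).\]
In view of (\ref{divergence}), the normalized volume measure of $\Omega$ has the required property. Lemma \ref{cheeger} is proved. \\

Now let $\Sigma \subset S^N \subset \mathbb{R}^{N+1}$, $h$, and $\Lambda$ be as in Theorem \ref{sphere}. We apply Proposition \ref{fields} with $\rho = |\Sigma|^{-1}$, and Lemma \ref{cheeger} with $M=S^N$. We write $\alpha = (t+\Lambda)^{-1}$.

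\begin{lemma}
\label{sphere.one.scale}
We have
\[\int_\Sigma E_t \, d\mu \geq \begin{cases} n\alpha - \alpha - \Lambda \alpha^2 & \text{if $0 < t \leq h^2$,} \\ n\alpha - 4h \alpha^{\frac{3}{2}} & \text{if $t > h^2$.} \end{cases}\]
\end{lemma}

\textbf{Proof.}
Let $\sigma=0$ if $t \leq h^2$, and $\sigma = \alpha h + \sqrt{2\alpha}$ if $t>h^2$. Define
\[Y = X_t - n\alpha \, x, \qquad W = \alpha \, (X_t - \langle X_t,x \rangle \, x), \qquad f = \alpha \, \max \{|Y|,\sigma\}.\]
The vector $W$ is the projection of $\alpha Y$ to $T_x S^N$, so $|W| \leq f$. By Lemma \ref{cheeger}, it is enough to prove that the function
\[F = E_t + 2 \, (\dv_\Sigma W - hf - |\nabla^\Sigma f|)\]
satisfies the asserted lower bound almost everywhere. Since
\[\dv_\Sigma W = \alpha \, (n + \tr L_t - n \, \langle X_t,x \rangle),\]
we have
\[F = |Y|^2 + 2n\alpha - n^2 \alpha^2 + t^{-1} \, |L_t|^2 + 2\alpha \tr L_t - 2hf - 2 \, |\nabla^\Sigma f|.\]
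The choice of $\Lambda$ ensures that $2n\alpha - \alpha^2 \, (n^2+h^2+nt) = n\alpha$.

Almost everywhere on $\{|Y| \leq \sigma\}$, the gradient of $f$ vanishes. Using $t^{-1} \, |L_t|^2 + 2\alpha \tr L_t \geq -nt\alpha^2$, we find that
\[F \geq n\alpha + \alpha^2 h^2 - 2\alpha h\sigma\]
there. This is at least $n\alpha$ if $t \leq h^2$. If $t>h^2$, then $\alpha h^2 \leq 1$, and it is at least $n\alpha - 4h\alpha^{\frac{3}{2}}$.

At a point where $|Y|>\sigma$, let $u = Y/|Y|$. There is a unit tangent vector $z$ with
\[|\nabla^\Sigma f| = \alpha \, \langle u,L_t \, z \rangle + \alpha \, (1-n\alpha) \, \langle u,z \rangle.\]
By (\ref{rank.one}),
\[t^{-1} \, |L_t|^2 + 2\alpha \, \langle L_t,I-u \otimes z \rangle \geq -t\alpha^2 \, (n+1-2 \, \langle u,z \rangle).\]
Since $1-(n+t)\alpha = (\Lambda-n)\alpha$ and $\Lambda \geq n$, it follows that
\begin{align*}
F &\geq (|Y|-\alpha h)^2 + n\alpha - t\alpha^2 - 2 \, (\Lambda-n) \, \alpha^2 \, \langle u,z \rangle \\
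&\geq (|Y|-\alpha h)^2 + n\alpha - \alpha - \Lambda\alpha^2.
\end{align*}
This settles the case $t \leq h^2$. If $t>h^2$, then $(|Y|-\alpha h)^2 \geq 2\alpha \geq \alpha+\Lambda\alpha^2$, so that $F \geq n\alpha$. Lemma \ref{sphere.one.scale} is proved. \\

For $T>h^2$, integration in $t$ gives
\[\int_0^T \! \int_\Sigma E_t \, d\mu \, dt \geq n \log \frac{T}{\Lambda} - \log \frac{h^2+\Lambda}{\Lambda} - 9.\]
Comparing this with Proposition \ref{fields}, we arrive at
\[2 \log |\Sigma| \geq n \log(2\pi e) - (n-1) \log \Lambda - \log(h^2+\Lambda) - 9.\]
Since $\sqrt{2\pi e} \, e^{-\frac{9}{2}} > \frac{1}{22}$, Theorem \ref{sphere} follows.

\section{Proof of Theorem \ref{hyperbolic}}

Let $\Sigma$, $h$, and $\Lambda$ be as in Theorem \ref{hyperbolic}. The letter $C$ stands for absolute constants. We note that
\begin{equation}
\label{parameters}
h \geq 1, \qquad n \leq 2h, \qquad 0 < \Lambda \leq h^2, \qquad h-(n-1) \leq \tfrac{1}{2} \, \Lambda.
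\end{equation}

We work in the half-space model. Fix a unit vector $v \in \mathbb{R}^N$ and let $y = \langle x,v \rangle$. Then $\mathbb{H}^N$ is the set $\{y>0\}$, equipped with $y^{-2}$ times the Euclidean metric. In this section, $|\Sigma|$ is the hyperbolic volume, but all norms and inner products are Euclidean. Along $\Sigma$, we split $v = \vt + v^\perp$ into its tangential and normal parts, and we set
\[w = nv - \vt = (n-1) \, v + v^\perp, \qquad \D = y \, D.\]
Note that $|w| \leq n$. Given a map $U: \Sigma \to \mathbb{R}^N$, the vector field $yU$ has hyperbolic length $|U|$. Its hyperbolic divergence along $\Sigma$ is
\[\tr D(yU) - n \, \langle U,v \rangle = \tr \D U - \langle U,w \rangle.\]
Hence, Lemma \ref{cheeger} provides an absolutely continuous probability measure $\mu$ with
\begin{equation}
\label{basic}
\int_\Sigma \big ( \tr \D U - \langle U,w \rangle - hf - |\D f| \big ) \, d\mu \leq 0
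\end{equation}
whenever $U$ is of class $C^1$ and $f \geq |U|$ is Lipschitz.

We apply Proposition \ref{fields} to the Euclidean immersion of $\Sigma$, with $\rho = |\Sigma|^{-1} \, y^{-n}$. This gives
\begin{equation}
\label{upper}
\limsup_{T \to \infty} \int_\Sigma \bigg ( \int_0^T E_t \, dt - n \log(Ty^2) \bigg ) \, d\mu \leq 2 \log |\Sigma| - n \log(2\pi e).
\end{equation}
Let $\tau = ty^2$ and $Y_t = y^{-1} X_t$. At a fixed point of $\Sigma$, we may use $\tau$ in place of $t$ as the variable of integration, and then
\begin{equation}
\label{change}
E_t \, dt = (|Y_t|^2 + \tau^{-1} \, |L_t|^2) \, d\tau.
\end{equation}

Next, we define the vector fields to be used in (\ref{basic}). Put
\[\alpha = \frac{1}{\tau+\Lambda}, \qquad \beta = \frac{1}{\tau+\Lambda+1}.\]
Let $A=A(\tau)$ be the symmetric endomorphism of $\mathbb{R}^N$ which multiplies $v$ by $\beta$ and multiplies vectors orthogonal to $v$ by $\alpha$. Choose a smooth function $\chi=\chi(\tau)$ with values in $[0,1]$ such that $\chi=1$ on $[0,h^2]$, $\chi=0$ on $[2h^2,\infty)$, and $\tau \, |\chi'| \leq C$. Let $A_0 = \chi A$ and $A_1 = (1-\chi) A$. We define
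\begin{align*}
U &= \int_0^\infty y^2 \, A_0(ty^2) \, Y_t \, dt - \frac{n+3}{\Lambda} \, v, & f &= |U|, \\
U_t &= y^2 \, A_1(ty^2) \, Y_t, & f_t &= \max \{|U_t|, \, y^2 \, \sigma(ty^2)\},
\end{align*}
where $\sigma(\tau) = 4 \, (\tau+h^2)^{-\frac{3}{2}}$. Thus all large length scales are combined in the single field $U$, while the small ones are treated one at a time. The integral defining $U$ extends over a bounded interval, because $y$ is bounded away from $0$ on $\Sigma$. In particular, $U$ is of class $C^1$.

Let $F$ and $F_t$ denote the integrands in (\ref{basic}) for the pairs $(U,f)$ and $(U_t,f_t)$, respectively. Our goal is the following pointwise estimate.

\begin{proposition}
\label{pointwise}
If $T$ is sufficiently large, then
\[2F + \int_0^T (E_t + 2F_t) \, dt \geq n \log(Ty^2) - (n-1) \log \Lambda - 2 \log h - C\]
almost everywhere on $\Sigma$.
\end{proposition}

The proof relies on two algebraic lemmas. For a linear map $Q: T_x \Sigma \to \mathbb{R}^N$, let
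\[\Phi(Q) = 2 \tr(AQ) - \tau \, |AQ|^2.\]
This is a concave function of $Q$. For a matrix-valued function $M$ of $\tau$, we write $\hat{M} = M + 2\tau M'$.

\begin{lemma}
\label{trace.term}
We have $\Phi(I) \geq n \, (\alpha+\Lambda\alpha^2) - 2\alpha^2$. Moreover, if $u \in \mathbb{R}^N$ and $z \in T_x \Sigma$ are unit vectors and $\eta = 1+\langle u,v \rangle$, then
\[\Phi(I-u \otimes z) \geq n \, (\alpha+\Lambda\alpha^2) - \alpha - 5\Lambda\alpha^2 - 2\eta \, \alpha^2.\]
\end{lemma}

\textbf{Proof.}
Let $r = Q^* v \in T_x \Sigma$. Then
\begin{equation}
\label{Phi}
\Phi(Q) = 2\alpha \tr Q - \tau\alpha^2 \, |Q|^2 - (\alpha-\beta) \, \big [ 2 \, \langle r,\vt \rangle - \tau \, (\alpha+\beta) \, |r|^2 \big ].
\end{equation}
We have $\tau\alpha = 1-\Lambda\alpha$ and $0 \leq \alpha-\beta \leq \min \{\alpha,\alpha^2\}$. If $Q=I$, the expression in square brackets is at most $2$, and the first assertion follows.

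Suppose that $Q = I-u \otimes z$. By (\ref{rank.one}), the first two terms in (\ref{Phi}) add up to
\[n \, (\alpha+\Lambda\alpha^2) - \alpha + (1-2 \, \langle u,z \rangle) \, \Lambda\alpha^2.\]
Furthermore, $r = \vt - \langle u,v \rangle \, z$, so the expression in square brackets equals
\[|\vt|^2 - \langle u,v \rangle^2 + (1-\tau\alpha-\tau\beta) \, |r|^2 \leq 2\eta + 4\Lambda\alpha.\]
This gives the second assertion. Lemma \ref{trace.term} is proved. \\

\begin{lemma}
\label{force.term}
Let $u$, $z$, and $\eta$ be as in Lemma \ref{trace.term}. Put $m = w+hu$ and $q = (I-u \otimes z) \, \vt$. Then
\[\frac{2(n+3)}{\Lambda} \, \langle m,v \rangle - \int_0^\infty \big ( |Am - \hat{A} q|^2 + 2\eta \, \alpha^2 \big ) \, d\tau \geq -n-5.\]
\end{lemma}

\textbf{Proof.}
We have $\hat{\alpha} = \alpha \, (2\Lambda\alpha-1)$, and therefore
\[\int_0^\infty \alpha^2 \, d\tau = \frac{1}{\Lambda}, \qquad \int_0^\infty \alpha \hat{\alpha} \, d\tau = 0, \qquad \int_0^\infty \hat{\alpha}^2 \, d\tau = \frac{1}{3\Lambda}.\]
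The same formulas hold for $\beta$, with $\Lambda+1$ in place of $\Lambda$. Let $q_0$ be the component of $q$ orthogonal to $v$. Since $|q| \leq 2$, we obtain
\[\int_0^\infty |Am - \hat{A} q|^2 \, d\tau \leq \frac{|m|^2+|q_0|^2}{\Lambda} + 2.\]
Let $\delta = |v^\perp|^2$. The identity $q = v - v^\perp - \langle z,v \rangle \, u$ implies
\[|q_0|^2 \leq 2\delta + 2 \, (1-\langle u,v \rangle^2) \leq 2\delta+4\eta.\]
In addition,
\[2 \, \langle u,v^\perp \rangle = 2 \, \langle u+v,v^\perp \rangle - 2\delta \leq \tfrac{1}{2} \, |u+v|^2 = \eta.\]
Since $m = (n-1) \, v + v^\perp + hu$, it follows that
\[2(n-1) \, \langle m,v \rangle - |m|^2 = (n-1)^2 - |v^\perp+hu|^2 \geq -(n-1) \, \Lambda - \delta - h\eta.\]
Finally, (\ref{parameters}) gives
\[8 \, \langle m,v \rangle = 8 \, (n-1-h+\delta+h\eta) \geq -4\Lambda + 8\delta + 8h\eta.\]
We combine these inequalities and use $h \geq 1$. This yields
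\[2(n+3) \, \langle m,v \rangle - |m|^2 - |q_0|^2 - 2\eta \geq -(n+3) \, \Lambda.\]
After division by $\Lambda$, Lemma \ref{force.term} follows. \\

\textbf{Proof of Proposition \ref{pointwise}.}
We take $T$ so large that $Ty^2 \geq \max \{2h^2,n\Lambda\}$ on $\Sigma$. For $j=0,1$, differentiation at fixed $t$ gives
\begin{equation}
\label{derivative}
\D \big ( y^2 \, A_j(ty^2) \, Y_t \big ) = y^2 \, \big [ A_j \, (I+L_t) + (\hat{A}_j Y_t) \otimes \vt \big ].
\end{equation}

At each point of $\Sigma$, choose a unit vector $u$ with $U = |U| \, u$, and a unit tangent vector $z$ which maximizes $\langle u,(\D U) z \rangle$. Then $|\D f| \leq \langle u \otimes z,\D U \rangle$ almost everywhere. Let $Q_0 = I-u \otimes z$, and define $\eta$, $m$, and $q$ as in Lemma \ref{force.term}. None of these quantities depends on $t$. By (\ref{derivative}),
\begin{align}
\label{large.scales}
F &\geq \langle Q_0,\D U \rangle - \langle U,m \rangle \notag \\
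&= \int_0^{Ty^2} \big [ \langle A_0 Q_0,I+L_t \rangle - \langle Y_t,S_0 \rangle \big ] \, d\tau + \frac{n+3}{\Lambda} \, \langle m,v \rangle,
\end{align}
where $S_0 = A_0 m - \hat{A}_0 q$.

We call a pair $(x,t)$ active if $|U_t| > y^2 \sigma$ at $x$. For an active pair, we put $u_t = U_t/|U_t|$ and $Q_1 = I-u_t \otimes z_t$, where the unit tangent vector $z_t$ is chosen so that $|\D f_t| = \langle u_t \otimes z_t,\D U_t \rangle$. For all other pairs, we put $u_t=0$ and $Q_1=I$. At almost every pair which is not active, we have $|\D f_t| = |\D(y^2 \sigma)| \leq 2y^2 \sigma$. Hence, (\ref{derivative}) gives
\begin{equation}
\label{small.scales}
y^{-2} \, F_t \geq \langle A_1 Q_1,I+L_t \rangle - \langle Y_t,S_1 \rangle - (h+2) \, \sigma
\end{equation}
for almost every $(x,t)$, where $S_1 = A_1 (w+hu_t) - \hat{A}_1 Q_1 \vt$.

Let $Q = \chi \, Q_0 + (1-\chi) \, Q_1$ and $S = S_0+S_1$. Note that
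\[\tau^{-1} \, |L_t|^2 + 2 \, \langle AQ,I+L_t \rangle \geq \Phi(Q)\]
and that $(h+2) \int_0^\infty \sigma \, d\tau \leq 24$. We deduce from (\ref{change}), (\ref{large.scales}), and (\ref{small.scales}) that
\begin{equation}
\label{sum}
2F + \int_0^T (E_t+2F_t) \, dt \geq \int_0^{Ty^2} \Psi \, d\tau + \frac{2(n+3)}{\Lambda} \, \langle m,v \rangle - C
\end{equation}
almost everywhere on $\Sigma$, where
\[\Psi = \Phi(Q) + |Y_t|^2 - 2 \, \langle Y_t,S \rangle.\]

Suppose first that $\tau \leq h^2$. Then $Q=Q_0$ and $S = Am-\hat{A}q$. Lemma \ref{trace.term} implies
\begin{equation}
\label{Psi.1}
\Psi \geq n \, (\alpha+\Lambda\alpha^2) - \chi\alpha - 5\Lambda\alpha^2 - 2\eta \, \alpha^2 - |Am-\hat{A}q|^2.
\end{equation}

Suppose next that $\tau>h^2$. The operator norms of $A_j$ and $\hat{A}_j$ are at most $C\tau^{-1}$. By (\ref{parameters}), this gives $|S| \leq Ch\tau^{-1}$, and so
\[\tfrac{1}{2} \, |Y_t|^2 - 2 \, \langle Y_t,S \rangle \geq -Ch^2 \tau^{-2}.\]
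If the pair is active, then $\tau^{-1} \, |Y_t| \geq |A_1 Y_t| > \sigma \geq 4 \, (2\tau)^{-\frac{3}{2}}$, and hence $\frac{1}{2} \, |Y_t|^2 \geq \tau^{-1} \geq \alpha$. Whether or not the pair is active, Lemma \ref{trace.term} and the concavity of $\Phi$ now show that
\[\Phi(Q) + \tfrac{1}{2} \, |Y_t|^2 \geq n \, (\alpha+\Lambda\alpha^2) - \chi\alpha - 5\Lambda\alpha^2 - 4\alpha^2.\]
Therefore,
\begin{equation}
\label{Psi.2}
\Psi \geq n \, (\alpha+\Lambda\alpha^2) - \chi\alpha - 5\Lambda\alpha^2 - Ch^2 \tau^{-2}.
\end{equation}

It remains to integrate. Since $Ty^2 \geq n\Lambda$ and $\Lambda \leq h^2$, we have
\[\int_0^{Ty^2} n \, (\alpha+\Lambda\alpha^2) \, d\tau \geq n \log \frac{Ty^2}{\Lambda} + n-1, \qquad \int_0^\infty \chi\alpha \, d\tau \leq \log \frac{3h^2}{\Lambda}.\]
Moreover, $\int_0^\infty \Lambda\alpha^2 \, d\tau = \int_{h^2}^\infty h^2 \tau^{-2} \, d\tau = 1$. We insert (\ref{Psi.1}) and (\ref{Psi.2}) into (\ref{sum}), and we estimate the last two terms in (\ref{Psi.1}) by Lemma \ref{force.term}. It follows that the right hand side of (\ref{sum}) is at least
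\[n \log \frac{Ty^2}{\Lambda} + (n-1) - \log \frac{3h^2}{\Lambda} - (n+5) - C.\]
Since $(n-1)-(n+5)$ does not depend on $n$, Proposition \ref{pointwise} is proved. \\

By (\ref{basic}), the functions $F$ and $F_t$ have nonpositive integrals with respect to $\mu$. We integrate the inequality in Proposition \ref{pointwise} with respect to $\mu$ and compare the result with (\ref{upper}). This gives
\[2 \log |\Sigma| \geq n \log(2\pi e) - (n-1) \log \Lambda - 2 \log h - C,\]
and Theorem \ref{hyperbolic} follows.

\section{Proof of Corollary \ref{comparison}}

In this section, $c$ stands for positive absolute constants. By Stirling's formula,
\begin{equation}
\label{stirling}
\Big ( \frac{2\pi e}{n-1} \Big )^{\frac{n-1}{2}} \geq c \, |S^{n-1}|.
\end{equation}
Let $B_R$ be a geodesic ball of radius $R$ in $S^n$ or $\mathbb{H}^n$, where $R<\pi$ in the first case. Put $h(R) = |\partial B_R|/|B_R|$. This function is decreasing, because $\sin$ and $\sinh$ are log-concave. We claim that there is an absolute constant $\theta \in (0,1)$ such that
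\begin{equation}
\label{claim}
P(\Sigma) \leq h(R) \, |\Sigma| \quad \Longrightarrow \quad |\Sigma| \geq \theta \, |B_R|.
\end{equation}
To verify this, we apply the two theorems with $h=h(R)$.

Consider first the sphere, and assume that $R \leq \frac{\pi}{2}$. Let $s = \sin R$. Jensen's inequality gives
\[\frac{|B_R|}{|S^{n-1}|} = \int_0^s \frac{r^{n-1}}{\sqrt{1-r^2}} \, dr \geq \frac{s^n}{n} \, \Big ( 1-\frac{n s^2}{n+2} \Big )^{-\frac{1}{2}}.\]
Thus $h^2 s^2 \leq n^2 \, (1-\frac{ns^2}{n+2})$, which implies $\Lambda s^2 \leq n+2$. Since $\cos r \leq e^{-r^2/2}$ on $[0,\frac{\pi}{2}]$, we also have $h^2 \geq h(\frac{\pi}{2})^2 \geq \frac{2(n-1)}{\pi} \geq \frac{n}{\pi}$. Hence $h^2+\Lambda \leq 5h^2$. Theorem \ref{sphere} and (\ref{stirling}) yield
\[|\Sigma| \geq \frac{c}{h} \, \Big ( \frac{n-1}{n+2} \Big )^{\frac{n-1}{2}} \, |S^{n-1}| \, s^{n-1} \geq c \, |B_R|.\]
The case $R>\frac{\pi}{2}$ reduces to the case $R=\frac{\pi}{2}$, since then $h(R) \leq h(\frac{\pi}{2})$ and $|B_R| \leq 2 \, |B_{\frac{\pi}{2}}|$.

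Consider next hyperbolic space, with $n \geq 4$. Let $s = \sinh R$. Jensen's inequality now gives
\[\frac{|B_R|}{|S^{n-1}|} = \int_0^s \frac{r^{n-2}}{\sqrt{1+r^{-2}}} \, dr \geq \frac{s^{n-1}}{n-1} \, \Big ( 1+\frac{n-1}{(n-3) \, s^2} \Big )^{-\frac{1}{2}}.\]
The integral is less than $\frac{s^{n-1}}{n-1}$. Therefore,
\begin{equation}
\label{hyperbolic.ball}
0 < \Lambda = \frac{h^2-(n-1)^2}{n-1} \leq \frac{(n-1)^2}{(n-3) \, s^2}.
\end{equation}
Theorem \ref{hyperbolic} and (\ref{stirling}) yield
\[|\Sigma| \geq \frac{c}{h} \, \Big ( \frac{n-3}{n-1} \Big )^{\frac{n-1}{2}} \, |S^{n-1}| \, s^{n-1} \geq c \, |B_R|.\]
This establishes (\ref{claim}).

Now suppose that $|\Sigma| = \theta \, |B_R|$ and $P(\Sigma) < \theta \, |\partial B_R|$. By continuity, $P(\Sigma) \leq h(R') \, |\Sigma|$ for some $R'>R$. Then (\ref{claim}) gives $|\Sigma| \geq \theta \, |B_{R'}| > |\Sigma|$, which is impossible. Hence (\ref{profile}) holds.

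In $\mathbb{H}^n$, we have $|B_R| \geq |S^{n-1}| \, \frac{\sinh^n R}{n \cosh R}$, and so $h(R) \leq n \coth R$. This means that $|\partial B_R| \, |B_R|^{-\frac{n-1}{n}}$ is a nondecreasing function of $R$. If $|B'| = \theta \, |B|$, it follows that $\theta \, |\partial B| \geq \theta^{\frac{1}{n}} \, |\partial B'|$. Together with (\ref{profile}), this gives the last assertion of Corollary \ref{comparison}.

\end{document}
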